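\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[left=33mm,right=33mm,top=30mm,bottom=32mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}

\def\le{\leqslant}
\def\ge{\geqslant}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}

\newcommand{\R}{\mathbb R}
\newcommand{\graph}{\operatorname{graph}}

\title[A short proof of Arnaud's theorem of contact type]{A short proof of Arnaud's theorem for contact Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the contact version of Arnaud's theorem, due to Cai, Cheng and Shi. For short times, the positive Lax--Oleinik evolution of a semiconcave function is $C^{1,1}$, and the contact flow carries its $1$-jet onto the superdifferential graph of the function. We follow the characteristics backward from the superdifferential graph. An estimate for pairs of characteristics shows that they do not cross, and Kakutani's fixed point theorem shows that they cover the manifold. They therefore define a classical solution, which Fenchel's inequality identifies with the Lax--Oleinik evolution. The argument needs no estimate for the fundamental solution and no existence or regularity theorem for optimal curves of the positive problem.
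\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The contact version of Arnaud's theorem is the first main result of Cai, Cheng and Shi \cite[Theorem~3.2]{CCS}, and their study of singular characteristics and of the cut locus rests on it. The purpose of this paper is to prove that theorem, under the same hypotheses, by a more elementary argument.

Let $M$ be a closed connected Riemannian manifold of dimension $m$, and let $H$ be a time-dependent contact Tonelli Hamiltonian, as in Section~\ref{sec:prelim}. The equation
\begin{equation}\label{HJ}\tag{HJ}
 \partial_tu+H(t,x,D_xu,u)=0
\end{equation}
has the characteristic system
\begin{equation}\label{Lie}\tag{Lie}
 \dot X=H_p,\qquad \dot P=-H_x-H_uP,\qquad \dot U=\langle P,H_p\rangle-H,
\end{equation}
whose local flow on $T^*M\times\R$ is written $\Phi_H^{s,t}$. Herglotz' variational principle provides an operator $T_s^t$ that evolves initial data forward and an operator $\breve T_s^t$ that evolves terminal data backward. The theorem states that if $f$ is semiconcave, for instance $f=T_0^t\phi$, and $t-s>0$ is small, then $\breve T_s^tf\in C^{1,1}(M)$ and
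\[
 \Phi_H^{s,t}\bigl(\graph(D\breve T_s^tf)\bigr)=\graph(D^+f).
\]
Both graphs include the value of the function as a third component.

For Hamiltonians independent of $u$, the $C^{1,1}$ regularity is due to Bernard \cite{Bernard2007,Bernard2012} and extends the regularization of Lasry and Lions \cite{LL}. Bernard writes $f$ as the infimum of a bounded family in $C^2$, evolves each member classically, and combines the resulting semiconcavity with the semiconvexity of $\breve T_s^tf$. The graph identity is due to Arnaud \cite{Arnaud}. She shows that the backward image of $\graph(D^+f)$ projects injectively to $M$ by playing the monotonicity of $D^+f$ against the twist of the flow. She then obtains surjectivity from the variational theory of $\breve T_s^t$, the Lipschitz bound from paratingent cones, and a primitive from integrals over closed curves. Shi, Cheng and Hong \cite{SCH} treat time-dependent Hamiltonians through the short-time regularity of the fundamental solution.

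The contact proof in \cite{CCS} takes this last route; see \cite{CHW} for the underlying regularity theory. It uses a priori bounds for optimal curves, a localization of maximizers, a twist lemma, second derivative estimates for the fundamental solution in its spatial and scalar variables, a strict concavity lemma, and a nonsmooth chain rule. That paper also reports that Wang, Xu and Zhao obtained contact $C^{1,1}$ subsolutions under stronger regularity assumptions.

The four proofs just described all rely on optimal curves for $\breve T_s^tf$. We instead build a solution of \eqref{HJ} from \eqref{Lie} alone, and bring in the variational problem only in the last step.

\medskip
\noindent\textbf{Main results.}
\begin{itemize}
\item \emph{Two-point estimate (Lemma~\ref{lem:two}).} Among the backward characteristics issued from $\graph(D^+f)$, the momentum $P(s)$ is a Lipschitz function of the position $X(s)$, and it is the differential of $U(s)$.
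\item \emph{Covering (Lemma~\ref{lem:cover}).} Every point of $M$ is reached by such a characteristic. This is a single application of Kakutani's theorem.
\item \emph{Arnaud's theorem of contact type (Theorem~\ref{thm:main}).} The function defined by these characteristics is $\breve T_s^tf$. This gives the three assertions of \cite[Theorem~3.2]{CCS} with one common time threshold, uniformly over bounded families of profiles.
\end{itemize}

Several ingredients are borrowed. The comparison of monotonicity with twist in Lemma~\ref{lem:two} is Arnaud's idea \cite[Section~2.1]{Arnaud}, used here in a quantitative form that gives the Lipschitz bound at once. The equation for the quantity $W$ in that lemma is a finite-difference form of the invariance of the contact structure, on which the classical method of characteristics is based. The last step is the usual verification argument of the calculus of variations. Lemma~\ref{lem:cover} plays the part of Minty's surjectivity theorem for monotone operators \cite{Minty}. It is this lemma that makes the construction independent of the variational theory. The other results of \cite{CCS} are not reproved here.

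Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:arnaud} contains the proof. The uniform semiconcavity of $T_0^t\phi$ is a background fact in \cite{CCS}. For completeness we prove it in Appendix~\ref{app:A}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lax--Oleinik operators of contact type}
As in \cite{CCS}, the Lagrangian $L(t,x,v,u)$ and the Hamiltonian
\[
 H(t,x,p,u)=\sup_{v\in T_xM}\{\langle p,v\rangle-L(t,x,v,u)\}
\]
are both $C^2$, and the following conditions hold on every compact time interval.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $L$ is strictly convex in $v$.
\item $\theta_0(|v|)-c_0\le L(t,x,v,0)\le\theta_1(|v|)+c_1$, with $\theta_0,\theta_1$ superlinear.
\item $|L_u|\le K$.
\item $|L_t|\le C_1+C_2L$.
\end{enumerate}
The maps $L_v$ and $H_p$ are $C^1$ and inverse to each other on each fiber, so $H_{pp}$ is positive definite.

A curve $\xi\in W^{1,1}([s,t],M)$ is \emph{admissible} if $L(\cdot,\xi,\dot\xi,0)$ is integrable. By (L3), the equation
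\begin{equation}\label{eq:Cara}
 \dot u_\xi=L(\tau,\xi,\dot\xi,u_\xi)
\end{equation}
then has exactly one absolutely continuous solution with a prescribed value at $s$, or at $t$. The Lax--Oleinik operators are
\begin{align}
 T_s^t\phi(x)&=\inf\{u_\xi(t):\ \xi(t)=x,\ u_\xi(s)=\phi(\xi(s))\},\label{eq:Tneg}\\
 \breve T_s^tf(x)&=\sup\{u_\xi(s):\ \xi(s)=x,\ u_\xi(t)=f(\xi(t))\},\label{eq:Tpos}
\end{align}
where $\xi$ ranges over admissible curves. These are the operators of \cite{CCS}. There one optimizes first with both endpoints fixed, which defines the fundamental solutions, and then over the free endpoint.

\subsection{Semiconcave functions}
Fix finitely many smooth charts, each onto $\R^m$, whose open unit balls cover $M$. In a chart, $B_\rho$ is the open ball of radius $\rho$ about the origin. Let $\mathcal S_R$ be the set of functions $f:M\to[-R,R]$ such that, on the ball $B_3$ of every chart, $f$ is $R$-Lipschitz and $f-R|\cdot|^2$ is concave. A family with uniformly bounded sup norms, Lipschitz constants and semiconcavity constants lies in some $\mathcal S_R$.

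Let $f\in\mathcal S_R$. We use the following elementary facts \cite[Chapter~3]{CS}. For $y\in B_3$, the superdifferential $D^+f(y)$ is a nonempty convex subset of $\overline B_R$, and
\begin{equation}\label{eq:SC}
 f(y')\le f(y)+\langle p,y'-y\rangle+R|y'-y|^2,\qquad p\in D^+f(y),\ y'\in B_3.
\end{equation}
The set
\[
 \graph(D^+f)=\{(y,p,f(y)):y\in M,\ p\in D^+f(y)\}
\]
is compact. The graphs of $Df$ and of the set $D^*f$ of limits of differentials are defined in the same way.

\subsection{Short characteristics}\label{subsec:short}
Fix $R>0$ and a compact interval $I$. Let $\mathcal K\subset T^*M\times\R$ be the union, over the charts, of the sets $\overline B_2\times\overline B_R\times[-R,R]$. It is compact and contains $\graph(D^+f)$ for every $f\in\mathcal S_R$. A \emph{short characteristic} is a solution $z=(X,P,U)$ of \eqref{Lie} on an interval $[s,t]$, with
\[
 t\in I,\qquad z(t)\in\mathcal K,\qquad 0<r:=t-s\le r_0.
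\]
If $r_0\le1$ is small, these solutions exist for all terminal data in $I\times\mathcal K$ and stay in one compact set. Their speeds are then bounded. After decreasing $r_0$, any $X$ that meets the ball $\overline B_2$ of a chart stays in that chart and satisfies
\begin{equation}\label{eq:move}
 |X(\tau)-X(\tau')|<1,\qquad \tau,\tau'\in[s,t].
\end{equation}
In this case $z$ stays in a fixed compact convex box over $\overline B_3$. On that box $H$ has bounded $C^2$ norm and $H_{pp}\ge c\,\mathrm{Id}$ for some $c>0$. The constants $c$ and $C$, and those in $O(\cdot)$, depend only on $H$, $R$, $I$ and the charts. They remain valid when $r_0$ is decreased.

Let $z_1,z_2$ be short characteristics on $[s,t]$ whose projections meet the ball $\overline B_2$ of the same chart. Write $\Delta z=z_2-z_1$, and similarly for the components, and put
\[
 (a,b,k)=\Delta z(t),\qquad \delta=|\Delta z(t)|=|a|+|b|+|k|.
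\]
Gronwall's inequality gives
\begin{equation}\label{eq:Gronwall}
 |\Delta z(\tau)-\Delta z(t)|\le Cr\delta,\qquad \tau\in[s,t].
\end{equation}
Let $A(\tau)\ge c\,\mathrm{Id}$ be the average of $H_{pp}(\tau,\cdot)$ over the segment from $z_1(\tau)$ to $z_2(\tau)$. By \eqref{eq:Gronwall},
\[
 \Delta\dot X=A\,\Delta P+O(|\Delta X|+|\Delta U|)=Ab+O(|a|+|k|+r\delta).
\]
Pairing with $b$ and integrating over $[s,t]$, we obtain
\begin{equation}\label{eq:twist}
 \langle b,a-\Delta X(s)\rangle\ge cr|b|^2-Cr|b|\,(|a|+|k|+r\delta).
\end{equation}

\section{Arnaud's theorem of contact type}\label{sec:arnaud}
We keep the notation of Section~\ref{subsec:short}. Let $f\in\mathcal S_R$ and $G=\graph(D^+f)$.

\subsection{Characteristics issued from the superdifferential}

\begin{Lem}\label{lem:two}
The following holds if $r_0$ is small enough, independently of $f$. Let $z_1,z_2$ be short characteristics with $z_1(t),z_2(t)\in G$, and with $X_1(s),X_2(s)$ in the ball $B_1$ of one chart. Then
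\begin{align}
 |\Delta z(s)|&\le Cr^{-1}|\Delta X(s)|,\label{eq:Lip}\\
 |\Delta U(s)-\langle P_1(s),\Delta X(s)\rangle|&\le Cr^{-2}|\Delta X(s)|^2.\label{eq:jet}
\end{align}
\end{Lem}
\begin{proof}
Put $W=\Delta U-\langle P_1,\Delta X\rangle$. The Lipschitz bound for $f$, and \eqref{eq:SC} at each of the two terminal points, give
\begin{equation}\label{eq:terminal}
 |k|\le R|a|,\qquad \langle b,a\rangle-R|a|^2\le W(t)\le R|a|^2.
\end{equation}
We claim that
\begin{equation}\label{eq:key}
 r\delta\le C|\Delta X(s)|.
\end{equation}
We may assume $|\Delta X(s)|<r\delta$. Then $|a|+|k|\le Cr\delta$ by \eqref{eq:Gronwall} and \eqref{eq:terminal}, so $|b|\ge\delta/2$ for small $r_0$. Also $\langle b,a\rangle\le2R|a|^2\le Cr^2\delta^2$ by \eqref{eq:terminal}. Hence \eqref{eq:twist} yields
\[
 \delta\,|\Delta X(s)|\ge-\langle b,\Delta X(s)\rangle\ge\Bigl(\frac c4-Cr\Bigr)r\delta^2.
\]
This proves \eqref{eq:key} for small $r_0$. Since $|\Delta z|\le C\delta$ on $[s,t]$, \eqref{eq:Lip} follows.

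Next differentiate $W$. With the derivatives of $H$ evaluated along $z_1$, and $\Delta H=H(\tau,z_2)-H(\tau,z_1)$, the system \eqref{Lie} gives
\[
 \dot W=\langle\Delta P,\dot X_2\rangle-\Delta H+\langle H_x+H_uP_1,\Delta X\rangle.
\]
By Taylor's formula, $\dot X_2=H_p+O(\delta)$ and
\[
 \Delta H=\langle H_x,\Delta X\rangle+\langle\Delta P,H_p\rangle+H_u\Delta U+O(\delta^2).
\]
Therefore $\dot W=-H_uW+O(\delta^2)$. As $W(t)=O(\delta^2)$ by \eqref{eq:terminal}, Gronwall's inequality gives $W(s)=O(\delta^2)$. Together with \eqref{eq:key}, this is \eqref{eq:jet}.
\end{proof}

We recall Kakutani's theorem \cite{Kakutani}. Let $\mathcal C\subset\R^n$ be nonempty, compact and convex. If a set-valued map $F$ from $\mathcal C$ to itself has nonempty convex values and closed graph, then $\zeta\in F(\zeta)$ for some $\zeta\in\mathcal C$.

\begin{Lem}\label{lem:cover}
For $t\in I$, $0<t-s\le r_0$ and $x\in M$, there is a short characteristic with $z(t)\in G$ and $X(s)=x$.
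\end{Lem}
\begin{proof}
Choose a chart with $x\in B_1$, and let $\mathcal C=(x+\overline B_1)\times\overline B_R$. For $(y,p)\in\mathcal C$, let $X_{y,p}$ be the position at time $s$ of the short characteristic with terminal state $(y,p,f(y))\in\mathcal K$. Define
\[
 F(y,p)=\{x+y-X_{y,p}\}\times D^+f(y).
\]
This set is nonempty and convex, and it lies in $\mathcal C$ by \eqref{eq:move}. The graph of $F$ is closed, because $X_{y,p}$ is continuous in $(y,p)$ and $G$ is closed. At a fixed point, $X_{y,p}=x$ and $p\in D^+f(y)$.
\end{proof}

\subsection{The theorem}

\begin{The}[{\cite[Theorem~3.2]{CCS}}]\label{thm:main}
For every $R>0$ and every compact interval $I$ there is $r_0>0$ such that, for $f\in\mathcal S_R$, $t\in I$ and $0<t-s\le r_0$,
\begin{enumerate}
\item $\Phi_H^{s,t}\bigl(\graph(D^*\breve T_s^tf)\bigr)\subset\graph(D^+f)$;
\item $\breve T_s^tf\in C^{1,1}(M)$;
\item $\Phi_H^{s,t}\bigl(\graph(D\breve T_s^tf)\bigr)=\graph(D^+f)$.
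\end{enumerate}
In particular, let $\phi:M\to\R$ be bounded and let $0<\tau_1<\tau_2$. There is $t_\phi>0$ such that \textup{(i)--(iii)} hold for $f=T_0^t\phi$ whenever $\tau_1\le s<t\le\tau_2$ and $t-s\le t_\phi$.
\end{The}

The initial data in \cite{CCS} are lower semicontinuous and satisfy $|\phi(x)-\phi(y)|\le\kappa_1d(x,y)+\kappa_2$. They are bounded, since $M$ is compact.

\begin{proof}
Fix $f$ and $t$, and take $r_0$ as in Lemma~\ref{lem:two}. For $\zeta\in G$ write $(X,P,U)(s;\zeta)=\Phi_H^{t,s}(\zeta)$.

\emph{Step 1. The graph.} Let $t-r_0\le s<t$. The map $X(s;\cdot):G\to M$ is injective by \eqref{eq:Lip} and surjective by Lemma~\ref{lem:cover}. We may thus define
\[
 w(s,X(s;\zeta))=U(s;\zeta),\qquad w(t,\cdot)=f.
\]
By \eqref{eq:jet}, $w(s,\cdot)$ is differentiable and $D_xw(s,X(s;\zeta))=P(s;\zeta)$. By \eqref{eq:Lip}, this differential is $C/(t-s)$-Lipschitz on the unit ball of each chart. Hence
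\begin{equation}\label{eq:wgraph}
 w(s,\cdot)\in C^{1,1}(M),\qquad \Phi_H^{t,s}(G)=\graph(D_xw(s,\cdot)).
\end{equation}

\emph{Step 2. The equation.} For $t'<t$, the map $(s,\zeta)\mapsto(s,X(s;\zeta))$ is a continuous bijection from the compact set $[t-r_0,t']\times G$ onto $[t-r_0,t']\times M$. Its inverse is therefore continuous, and so are $w$ and $D_xw$ for $s<t$. The function $w$ is also continuous at $s=t$, because $f$ is Lipschitz and $X$, $U$ change by $O(t-s)$ on $[s,t]$.

Fix $s<t$ and $x\in B_1$, and take the characteristic from $G$ with $X(s)=x$. As $\sigma\to s$, \eqref{eq:jet} at time $\sigma$ gives
\[
 w(\sigma,x)-w(s,x)=U(\sigma)-U(s)-\langle P(\sigma),X(\sigma)-X(s)\rangle+o(\sigma-s).
\]
Thus $\partial_sw(s,x)=\dot U-\langle P,\dot X\rangle=-H(s,x,D_xw,w)$. So $w$ is a $C^1$ solution of \eqref{HJ} on $[t-r_0,t)\times M$.

\emph{Step 3. Identification.} Let $\xi$ be admissible on $[s,t]$, with $\xi(s)=x$ and $u_\xi(t)=f(\xi(t))$. The function $g(\tau)=w(\tau,\xi(\tau))$ is continuous on $[s,t]$ and locally absolutely continuous on $[s,t)$. By Step~2 and Fenchel's inequality,
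\[
 \dot g=\langle D_xw,\dot\xi\rangle-H(\tau,\xi,D_xw,g)\le L(\tau,\xi,\dot\xi,g)\qquad\text{a.e.}
\]
By \eqref{eq:Cara} and (L3), the difference $q=u_\xi-g$ satisfies $\dot q\ge-K|q|$. If $q(s)>0$, this forces $q(t)\ge e^{-K(t-s)}q(s)>0$, whereas $q(t)=0$. Hence $u_\xi(s)\le w(s,x)$.

Equality holds for the characteristic from $G$ with $X(s)=x$. Indeed, it satisfies $\dot U=\langle P,H_p\rangle-H=L(\tau,X,\dot X,U)$ and $U(t)=f(X(t))$, while $U(s)=w(s,x)$. By \eqref{eq:Tpos}, $w(s,\cdot)=\breve T_s^tf$.

Assertions (ii) and (iii) are now \eqref{eq:wgraph}. They imply (i), since $D^*$ reduces to the differential for a $C^1$ function. The last statement follows by taking $I=[\tau_1,\tau_2]$ and $R$ from Proposition~\ref{prop:SC}.
\end{proof}

\begin{Rem}\label{rem:twist}
The statement of \cite[Theorem~3.2]{CCS} adds that the twist lemma \cite[Lemma~3.1]{CCS} is uniform for $s,t\in I$. That lemma concerns $(X,P,U)(s)=\Phi_H^{t,s}(y,p,u)$, with $y$ fixed and $(p,u)$ in a bounded open set. It says that, for small $t-s>0$, the map $(p,u)\mapsto(X(s),U(s))$ and, for fixed $u$, the map $p\mapsto X(s)$ are $C^1$ diffeomorphisms onto their images.

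We did not need this, but it follows from Section~\ref{subsec:short}. Take $R$ so large that $\mathcal K$ contains all these terminal states. Since $a=0$, \eqref{eq:twist} and \eqref{eq:Gronwall} give
\[
 c|b|\le r^{-1}|\Delta X(s)|+C(|k|+r\delta),\qquad |k|\le|\Delta U(s)|+Cr\delta.
\]
For small $r_0$ we deduce $\delta\le C(r^{-1}|\Delta X(s)|+|\Delta U(s)|)$, and $\delta\le Cr^{-1}|\Delta X(s)|$ when $k=0$. Both maps are thus injective with invertible differentials, and the inverse function theorem applies. The threshold is uniform in $y\in M$ and $t\in I$.
\end{Rem}

\appendix
\section{Semiconcavity of the negative evolution}\label{app:A}
This appendix only shows that the profiles $T_0^t\phi$ are among those covered by the first part of Theorem~\ref{thm:main}. The argument is standard. It is the one place where we use (L4) and the following result of \cite{CCJWY}, whose Appendix~C treats manifolds.

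\begin{Pro}[Herglotz' variational principle]\label{prop:Herglotz}
Let $t>0$, $x,y\in M$ and $u\in\R$. Among the admissible curves on $[0,t]$ from $y$ to $x$, with $u_\xi(0)=u$, some curve minimizes $u_\xi(t)$. Every minimizer is $C^2$, and $(\xi,L_v(\cdot,\xi,\dot\xi,u_\xi),u_\xi)$ solves \eqref{Lie}.
\end{Pro}

\begin{Pro}\label{prop:SC}
Let $\phi:M\to\R$ be bounded and let $0<\tau_1<\tau_2$. There is $R$ such that $T_0^t\phi\in\mathcal S_R$ for all $t\in[\tau_1,\tau_2]$.
\end{Pro}
\begin{proof}
Here the constants do not depend on $t\in[\tau_1,\tau_2]$ or on $x,y\in M$. Let $(X,P,U)$ be the lift of a minimizer from $y$ to $x$ with $U(0)=\phi(y)$.

We first bound this lift. Comparison with a shortest geodesic gives $U(t)\le C$. By (L2) and (L3), $\dot U\ge-C-K|U|$. Integrating forward from $0$ and backward from $t$ gives $|U|\le C$. Thus $\dot U$ is bounded below and has bounded integral, so $\int_0^t|\dot U|\,d\tau\le C$. At some time, therefore, $L=\dot U\le C/\tau_1$. At that time $\dot X$ is bounded by (L2) and (L3), and hence so is $H$. Along \eqref{Lie},
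\[
 \Bigl|\frac d{d\tau}H\Bigr|=|H_t-H_uH|=|L_t-L_uH|\le C_1+C_2|\dot U|+K|H|.
\]
Gronwall's inequality bounds $H$ on $[0,t]$. Since $H\ge|P|-C$ when $|U|\le C$, both $P$ and $\dot X$ are bounded.

Now let $x$ lie in the ball $\overline B_3$ of a chart. There is a uniform $\varepsilon\in(0,\tau_1]$ with $X([t-\varepsilon,t])\subset B_4$. For $x'\in\overline B_3$, replace $X$ on $[t-\varepsilon,t]$ by
\[
 X(\tau)+\varepsilon^{-1}(\tau-t+\varepsilon)(x'-x).
\]
Let $g_{y,x}(x')$ be the terminal value of \eqref{eq:Cara} along the new curve, with initial value $\phi(y)$. Positions, velocities and, by (L3), scalar values stay in a fixed compact set. Since $L\in C^2$, differentiating \eqref{eq:Cara} twice in the parameter $x'$ bounds $g_{y,x}$ in $C^2(\overline B_3)$, uniformly.

The new curve is a competitor in \eqref{eq:Tneg} at $x'$. For $x=x'$ it is optimal among the curves starting at $y$. Hence $T_0^t\phi=\inf_{y,x}g_{y,x}$ on $\overline B_3$. The three conditions defining $\mathcal S_R$ pass to infima, which proves the proposition.
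\end{proof}

\end{document}
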